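\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Unconditional stability of boundary layers]
{Unconditional stability of noncharacteristic isentropic
Navier--Stokes boundary layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every noncharacteristic boundary layer of the one-dimensional
isentropic Navier--Stokes equations with constant viscosity and $\gamma$-law
pressure is spectrally stable, for every $\gamma\ge1$. The layer may be of
inflow or outflow type, compressive or expansive, and of any amplitude.
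For compressive layers with $\gamma\in[1,3]$ this was predicted numerically by
Costanzino, Humpherys, Nguyen, and Zumbrun. Our proof uses no numerics, and
together with a theorem of Nguyen and Zumbrun it gives nonlinear stability
whenever the end state is not sonic. In the outflow case the argument applies to
every strictly convex pressure law. We show also that the inflow result does not
extend to arbitrary density-dependent viscosities, by constructing layers with a
pair of unstable nonreal eigenvalues.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{int}

We study the isentropic Navier--Stokes equations
\begin{equation}\label{NS}
\begin{aligned}
\rho_t+(\rho u)_x&=0,\\
(\rho u)_t+(\rho u^2+p)_x&=(\mu u_x)_x
\end{aligned}
\end{equation}
on a half-line. The pressure $p$ is a smooth function of the specific volume
$\tau=1/\rho$, the main example being
\begin{equation}\label{gaslaw}
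p=a_0\rho^\gamma=a_0\tau^{-\gamma},\qquad a_0>0,\quad\gamma\ge1.
\end{equation}
Unless stated otherwise, the viscosity $\mu$ is a positive constant. Fluid
crosses the boundary with nonzero velocity. If it enters (\emph{inflow}), both
$\rho$ and $u$ are prescribed there; if it leaves (\emph{outflow}), only $u$ is.
A \emph{boundary layer} is a stationary solution having a limit, with positive
density, at infinity. It is \emph{compressive} if the density increases in the
direction of the flow, and \emph{expansive} if it decreases.

Layers of small amplitude are stable \cite{MN2,KNZ,R,GMWZ}, and Matsumura and
Nishihara \cite{MN2} proved stability of expansive inflow layers of any
amplitude. Compressive layers were investigated by Costanzino, Humpherys,
Nguyen, and Zumbrun \cite{CHNZ}. They proved spectral stability in several
limiting regimes, among them the large-amplitude limit, and their Evans function
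computations indicate stability at intermediate amplitudes for $\gamma\in[1,3]$.
They left aside inflow layers in the characteristic limit, and expansive outflow
layers. Zumbrun \cite{Z} later treated the standing-shock limit for general
systems. Nguyen and Zumbrun \cite{NZ} showed that the Evans condition implies
nonlinear stability, and pointed to the evidence of \cite{CHNZ} that all
noncharacteristic isentropic layers should be stable. To our knowledge, this has
not been proved for any value of $\gamma$.

Here we prove it for all $\gamma\ge1$. The result includes the intermediate
amplitudes and the two cases omitted in \cite{CHNZ}, and it holds for a class of
pressure laws larger than \eqref{gaslaw}. We also show that, in contrast with
viscous shocks, inflow layers can be destabilized by a change of the viscosity
law.

\subsection{Discussion and open problems}\label{discussion}
Isentropic viscous shocks of any amplitude are now known to be stable, by work
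of Vasseur and Yao \cite{VY} and He and Huang \cite{HH}. Their proofs use
integrated variables together with an effective velocity. We borrow this
variable, and \eqref{idH} below is the linearized form of their basic energy
identity. We use also the integrated formulation of Matsumura and Nishihara
\cite{MN1}, and a Lagrangian treatment of the boundary in the spirit of
\cite{MN2,CHNZ}.

On a half-line the shock estimate does not close, since its boundary term has
the wrong sign for inflow and no definite sign for outflow. For outflow we
replace it by a cone of quadratic inequalities that is preserved by the
eigenvalue ODE. For compressive inflow we construct a quadratic form, with
explicit weights, that vanishes on the boundary data and is monotone in space
for imaginary $\lambda$. A continuation in the position of the boundary then
excludes the rest of the right half-plane.

Serre and Zumbrun \cite{SZ} found unstable inflow layers for nonisentropic gas
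dynamics by means of a parity index, which detects real eigenvalues. The
instability of Theorem \ref{unstable} is oscillatory and is invisible to that
index.

Our inflow theorem needs hypothesis \eqref{P2} below in addition to convexity of
the pressure, and we do not know whether \eqref{P2} can be removed when the
viscosity is constant. For sonic end states we prove only the absence of
nonstable eigenvalues. We do not treat several space dimensions, or the
finite-interval problem of Melinand and Zumbrun \cite{MelZ}.

\section{Preliminaries}\label{prelim}

In this section we allow $\mu=\mu(\tau)>0$, as will be needed in Section
\ref{instab}. We assume throughout that
\begin{equation}\label{P1}
p_\tau<0<p_{\tau\tau}.
\end{equation}

\subsection{Stationary boundary layers}\label{profsec}
The mass flux of a layer is a nonzero constant. After a reflection we may
suppose that the fluid moves to the right, so that inflow layers live on $x>0$
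and outflow layers on $x<0$. Rescaling $x$, $t$, $u$, and multiplying $p$ by a
positive constant, we normalize the mass flux to $1$, and also $\mu$ to $1$ if
it is constant. The density and velocity of the layer are then $1/\tau(x)$ and
$\tau(x)$, where
\begin{equation}\label{profeq}
\mu\tau_x=F(\tau):=\tau+p(\tau)-C
\end{equation}
for a constant $C$. We set
\[
a:=-p_\tau>0,\qquad\text{so that}\qquad F_\tau=1-a,\quad a_\tau<0 .
\]
The characteristic speeds of the Euler equations are $\tau(1\pm\sqrt a)$, and a
state is subsonic, sonic, or supersonic according as $a>1$, $a=1$, or $a<1$.
Limits at $\pm\infty$ carry the subscript $\pm$.

Since $F$ is strictly convex and vanishes at the end state, the nonconstant
layers are of four types:
\begin{itemize}
\item compressive inflow: $\tau>\tau_+$, $F<0$, $a_+>1$;
\item expansive inflow: $\tau<\tau_+$, $F>0$, $a_+\ge1$;
\item compressive outflow: $\tau<\tau_-$, $F<0$, $a_-<1$;
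\item expansive outflow: $\tau>\tau_-$, $F>0$, $a_-\le1$.
\end{itemize}
In addition there are the constant layers, for which $F\equiv0$.

\subsection{Eigenvalue equations}\label{eigsec}
Let $\varrho$ and $w$ be perturbations of density and velocity. Linearizing
\eqref{NS} gives the eigenvalue equations
\begin{equation}\label{eig}
\lambda\varrho+j_x=0,\qquad \lambda j=N_x,
\end{equation}
in terms of the fluxes
\begin{equation}\label{fluxes}
j=\frac w\tau+\tau\varrho,\qquad
N=\mu w_x-2\tau j-(a-1+\mu_\tau\tau_x)\,\tau^2\varrho .
\end{equation}
As $\tau^2\varrho=\tau j-w$, this is a first-order system for $(j,N,w)$. The
boundary conditions are $j(0)=w(0)=0$ for inflow and $w(0)=0$ for outflow. An
\emph{eigenvalue} is a number $\lambda$ for which there is a nonzero solution
$(j,N,w)\in L^2$ satisfying these conditions.

\subsection{Lagrangian formulation}\label{lagsec}
Let $y$ be the mass coordinate, $dy=dx/\tau$, with $y=0$ at the boundary. A
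prime always denotes $d/dy$. Put
\[
\kappa:=\mu/\tau,\qquad b:=a+\kappa'=a+\mu_\tau\tau_x-\mu\tau_x/\tau .
\]
For $\lambda\ne0$ define
\[
V:=\frac{\tau j}{\lambda},\qquad U:=V+\frac N\lambda,\qquad
u:=w+\tau_xV,\qquad v:=u-\lambda V .
\]
From now on $v$ and $u$ have this meaning. They are the Lagrangian perturbations
of volume and velocity, and they satisfy
\begin{equation}\label{sys}
V'=v,\qquad U'=u=\lambda V+v,\qquad \kappa u'=\lambda U+u-bv .
\end{equation}
Indeed, \eqref{eig} gives $V'=\tau_xV-\tau^2\varrho=v$ and $U'=v+\tau j=u$.
Substituting $-\tau^2\varrho=v-\tau_xV$ and
$\mu\tau_{xx}=(1-a-\mu_\tau\tau_x)\tau_x$ into \eqref{fluxes} gives
$\mu u_x=N+2\lambda V+(1-b)v$, which is the third equation.

Since $v'=u'-\lambda v$, the integrated effective velocity $W:=U-\kappa v$
satisfies
\begin{equation}\label{Weq}
W'+\lambda W=av .
\end{equation}
The boundary conditions at $y=0$ become
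\begin{equation}\label{BC}
V=v=u=0\quad\text{(inflow)},\qquad\qquad u=\tau_xV\quad\text{(outflow)}.
\end{equation}

\subsection{Evans function formulation}\label{evanssec}
The limiting constant-coefficient system has the solutions
\begin{equation}\label{mode}
(V,U,W)=e^{\nu y}\,(1,Z,a/Z),\qquad Z=1+\lambda/\nu,
\end{equation}
with $v=\nu V$, where $\nu$ is a root of
\begin{equation}\label{char}
(\lambda+\nu)^2=\big(a+\kappa(\lambda+\nu)\big)\nu^2 .
\end{equation}
If $\nu=i\theta$ with real $\theta\ne0$, then $\lambda+\nu$ is a root of
$z^2+\kappa\theta^2z+a\theta^2$, so $\re\lambda<0$. Also, $\nu=0$ forces
$\lambda=0$. For large real $\lambda$ the roots are asymptotic to $-\lambda$ and
$\pm\sqrt{\lambda/\kappa}$. Hence for $\re\lambda\ge0$, $\lambda\ne0$, two roots
have negative real part and one has positive real part.

For such $\lambda$, therefore, $L^2$ solutions decay exponentially. They form a
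space of dimension two in the inflow case and one in the outflow case. In the
outflow case the direction of a nonzero $L^2$ solution tends, as $y\to-\infty$,
to that of the mode \eqref{mode} with $\re\nu>0$. These are standard properties
of exponential dichotomies \cite{Co}. They require only that the coefficients
converge, and so apply also to sonic end states.

If the end state is not sonic, the profile converges exponentially. The gap and
conjugation lemmas \cite{GZ,MeZ} then give a basis of the decaying solutions of
\eqref{eig} that continues analytically to a neighborhood of
$\{\re\lambda\ge0\}$. At $\lambda=0$ the continued space is spanned by the
exponentially decaying solutions, together with solutions tending to those
characteristic vectors of the Euler equations whose speeds point away from the
boundary. The \emph{Evans function} $D(\lambda)$ is the determinant obtained by
applying the boundary conditions to this basis \cite{SZ,NZ}. Its nonzero roots
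in $\re\lambda\ge0$ are exactly the eigenvalues there. The stability condition is
\begin{equation}\label{D}\tag{D}
D(\lambda)\ne0\quad\text{for all }\re\lambda\ge0 .
\end{equation}

\section{Main results}\label{results}

\begin{theorem}\label{main}
Let $\mu$ be constant and let $p$ be given by \eqref{gaslaw}, with any
$\gamma\ge1$. Then no inflow or outflow boundary layer has an eigenvalue with
$\re\lambda\ge0$. Every layer whose end state is not sonic satisfies \eqref{D}.
\end{theorem}

This is a special case of the following result.

\begin{theorem}\label{general}
Let $\mu$ be constant. The conclusions of Theorem \ref{main} hold for all
outflow layers under hypothesis \eqref{P1}. They hold for all inflow layers if
in addition
\begin{equation}\label{P2}
\tau p_{\tau\tau}+2p_\tau\ge0,\qquad
p_{\tau\tau}^2\le p_\tau\,p_{\tau\tau\tau}\le\tfrac32\,p_{\tau\tau}^2 .
\end{equation}
\end{theorem}

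The first inequality in \eqref{P2} says that $p$ is convex as a function of
$\rho$. For \eqref{gaslaw} it holds because $\gamma\ge1$, and
$p_\tau p_{\tau\tau\tau}/p_{\tau\tau}^2=(\gamma+2)/(\gamma+1)\in(1,\frac32]$.
The same computation covers the laws $p=a_0(\tau-\tau_*)^{-\gamma}-p_\infty$
with $\tau>\tau_*\ge0$ and $\gamma\ge1$, which include the stiffened and
covolume gases. All these hypotheses are preserved by the normalization of
Section \ref{profsec}.

Nguyen and Zumbrun \cite{NZ} proved, for a class of hyperbolic--parabolic systems
containing \eqref{NS}, that a layer with nonsonic end state satisfying \eqref{D}
obeys the estimate below. We thus obtain nonlinear stability.

\begin{corollary}\label{nonlinear}
Consider a layer as in Theorem \ref{main} whose end state is not sonic. Let
$\Phi_0$ be an initial perturbation of $(\rho,\rho u)$, compatible with the
boundary conditions, for which $E_0:=\|(1+x^2)^{3/4}\Phi_0\|_{H^4}$ is
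sufficiently small. Then the solution exists globally, and its difference
$\Phi(t)$ from the layer satisfies
\[
\|\Phi(t)\|_{L^q}\le CE_0(1+t)^{-\frac12(1-\frac1q)},\qquad1\le q\le\infty .
\]
\end{corollary}

Finally, some restriction on the viscosity is necessary.

\begin{theorem}\label{unstable}
For every pressure law satisfying \eqref{P1}, in particular for every law
\eqref{gaslaw}, there exist a smooth positive viscosity $\mu(\rho)$ and a
compressive inflow layer, with subsonic end state, having a pair of nonreal
eigenvalues with positive real part.
\end{theorem}

\section{Quadratic identities}\label{identities}

Let $(V,U,v)$ solve \eqref{sys}, and write $\xi:=\re\lambda$. Define
\begin{gather*}
X:=\tfrac12|V|^2,\qquad K:=\re(U\bar V)-X,\qquad P:=\kappa\re(v\bar V),\\
\Delta:=\tfrac12(|U|^2-|W|^2),\qquad \Lambda:=\re(u\bar U)-\Delta/\kappa,\qquad
M:=\tfrac12(|u|^2-|v|^2),\\
E:=\re(\lambda U\bar u)+\tfrac12|u|^2-\tfrac12b|v|^2 .
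\end{gather*}

\begin{lemma}\label{idlem}
We have $X'=P/\kappa$ and
\begin{align}
K'&=\Delta/\kappa+\tfrac12\kappa|v|^2+\xi|V|^2,\label{idK}\\
\Delta'&=\Lambda+(1-a)\Delta/\kappa+\tfrac12a\kappa|v|^2+\xi|W|^2,\label{idD}\\
\Lambda'&=|u|^2-\tfrac12(a+b)|v|^2+2\xi\Delta/\kappa,\label{idL}\\
\kappa M'&=(1-b)M+|\lambda|^2\big(K+(2+b)X\big)+\xi\kappa|v|^2,\label{idM}\\
\Big(K-\frac{|W|^2}{2a}\Big)'&=\kappa|v|^2+\frac{a'}{2a^2}|W|^2
+\xi\Big(|V|^2+\frac{|W|^2}a\Big),\label{idH}\\
E'&=\kappa|u'|^2-\tfrac12b'|v|^2+\xi(|u|^2+b|v|^2).\label{idE}
\end{align}
If $\xi=0$, then also
\begin{equation}\label{idP}
P'=(1-a)P/\kappa-\Lambda+\kappa\re(u\bar v)+\tfrac12\kappa|v|^2 .
\end{equation}
\end{lemma}

\begin{proof}
From $W=U-\kappa v$ we have
\begin{equation}\label{cross}
\re(v\bar U)=\Delta/\kappa+\tfrac12\kappa|v|^2,\qquad
\re(v\bar W)=\Delta/\kappa-\tfrac12\kappa|v|^2 .
\end{equation}
By \eqref{sys} and \eqref{Weq},
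\begin{gather*}
K'=\re(v\bar U)+\xi|V|^2,\qquad (\tfrac12|U|^2)'=\Lambda+\Delta/\kappa,\\
(\tfrac12|W|^2)'=a\re(v\bar W)-\xi|W|^2 .
\end{gather*}
Together with \eqref{cross}, these give \eqref{idK}, \eqref{idD}, and
\eqref{idH}. Next,
\[
\big(\re(u\bar U)\big)'=|u|^2+\kappa^{-1}\big(\xi|U|^2+\Lambda+\Delta/\kappa
-b\re(v\bar U)\big).
\]
Subtracting $(\Delta/\kappa)'$ and using $\kappa'=b-a$ gives \eqref{idL}.

Put $T=\lambda V=u-v$. Since $v'=u'-\lambda v$, we have
$M'=\re(u'\bar T)+\xi|v|^2$. Moreover,
\[
\kappa\re(u'\bar T)=|\lambda|^2\re(U\bar V)+(1-b)\re(u\bar T)+b|T|^2,
\qquad \re(u\bar T)=M+\tfrac12|T|^2,
\]
which proves \eqref{idM}. Similarly,
\[
E'=\re\big((\lambda U+u-bv)\bar u'\big)-\tfrac12b'|v|^2+\xi(|u|^2+b|v|^2),
\]
which is \eqref{idE}.

Finally, let $\xi=0$. From $(\kappa v)'=(1-a)v+\lambda(V+W)$ we obtain
\[
P'=(1-a)P/\kappa+\kappa|v|^2-\re(W\bar T).
\]
By \eqref{cross}, $\re(U\bar T)=\Lambda-\frac12\kappa|v|^2$. Hence
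$\re(W\bar T)=\Lambda+\frac12\kappa|v|^2-\kappa\re(u\bar v)$, and \eqref{idP}
follows.
\end{proof}

\begin{lemma}\label{modelem}
If $\re\lambda\ge0$, $\lambda\ne0$, and $\nu$ is the root of \eqref{char} with
$\re\nu>0$, then $|Z|^2>\max\{a,1\}$. Consequently $\Delta>0$ and $M>0$ on the
corresponding mode \eqref{mode}.
\end{lemma}

\begin{proof}
By \eqref{char}, $Z^2=a+\kappa(\lambda+\nu)$, so $|Z|^2\ge\re Z^2>a$. Taking
real parts in $Z-a/Z=\kappa\nu$ now shows that $\re Z>0$. Write
$Z=|Z|e^{i\theta}$, with $\cos\theta>0$. Since $\kappa\lambda=(Z-a/Z)(Z-1)$,
\[
\kappa\re\lambda=(|Z|^2-a)\Big(1-\frac{\cos\theta}{|Z|}\Big)-2|Z|^2\sin^2\theta .
\]
Suppose that $|Z|\le1$. Then $1-\cos\theta/|Z|\le\sin^2\theta$, so the right
side is at most $-|Z|^2\sin^2\theta$. This forces $\theta=0$, and then $Z=1$ and
$\lambda=0$, a contradiction. The last assertion follows from $|W/U|=a/|Z|^2$
and $|u/v|=|Z|$.
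\end{proof}

\section{Proof of the stability theorems}\label{proofsec}

In this section $\mu=1$, so that
\[
\kappa=1/\tau,\qquad \tau_x=F,\qquad b=a-F/\tau,\qquad \kappa F'=(1-a)F .
\]

\subsection{The origin}\label{origin}

\begin{lemma}\label{zerolem}
The number $\lambda=0$ is not an eigenvalue. If the end state is not sonic, then
$D(0)\ne0$.
\end{lemma}

\begin{proof}
At $\lambda=0$ the fluxes $j$ and $N$ are constant, and
$w_x=N+(1+a)\tau j+(1-a)w$. A decaying solution thus has $j=N=0$ and
$w=w(0)\exp\int_0^x(1-a)$. It is trivial if $w(0)=0$, which proves the first
claim.

For supersonic outflow the continued space consists of decaying solutions, so
$D(0)\ne0$. For subsonic inflow it contains in addition a solution tending to the
characteristic vector of speed $\tau_+(1+\sqrt{a_+})$. On this solution
$j=\tau_+(1+\sqrt{a_+})\varrho(+\infty)\ne0$, so the condition $j(0)=0$ removes
it, and again $D(0)\ne0$.

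The remaining layers are constant. For supersonic inflow the continued space
consists of the constant pairs $(\varrho,w)$. For subsonic outflow it is spanned
by one constant characteristic vector, which has $w\ne0$. In both cases only the
zero solution satisfies the boundary conditions.
\end{proof}

It remains to exclude eigenvalues $\lambda\ne0$ with $\xi=\re\lambda\ge0$.

\subsection{Outflow case}\label{outsec}
Let $(V,U,v)$ be a nonzero solution decaying at $-\infty$. By Section
\ref{evanssec} and Lemma \ref{modelem}, the ratios $\Delta/|V|^2$ and $M/|V|^2$
have positive limits at $-\infty$. We show that the boundary condition $u=FV$
cannot hold at $y=0$.

\begin{proof}[Proof of Theorem \ref{general}: compressive or constant outflow]
Here $a'\ge0$ and $b>0$. Integrating \eqref{idH} from $-\infty$ gives $K\ge0$.
Then \eqref{idM} gives $\kappa M'\ge(1-b)M$. As $M$ is positive near $-\infty$,
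it follows that $M(0)>0$. On the other hand, if $u=FV$ at $y=0$, then
$v=(F-\lambda)V$ there. Since $F\le0\le\xi$, this implies $|v|\ge|u|$, that is,
$M(0)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}: expansive outflow]
Here $0<a\le1$ and $0<F=\int_{\tau_-}^\tau(1-a)\,d\tau<\tau$, so that
$-1<b<a\le1$. Introduce the Eulerian counterpart of $M$,
\[
\widetilde M:=\tfrac12\big(|u-FV|^2-|v-FV|^2\big)=M-\xi F|V|^2 .
\]
Using \eqref{idM}, $\kappa F'=(1-a)F$, and $a-b=\kappa F$, we find
\begin{equation}\label{idMt}
\kappa\widetilde M'=(1-b)\widetilde M+|\lambda|^2\big(K+(2+b)X\big)
+\xi\kappa|v-FV|^2 .
\end{equation}
Also, \eqref{idL} may be written
\begin{equation}\label{idLt}
\Lambda'=2\widetilde M+2\xi F|V|^2+\big(1-\tfrac12(a+b)\big)|v|^2
+2\xi\Delta/\kappa .
\end{equation}
All coefficients on the right sides of \eqref{idK}, \eqref{idD}, \eqref{idMt},
and \eqref{idLt} are nonnegative.

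Near $-\infty$ we have $\Delta>0$, and also $\widetilde M>0$ because $F\to0$.
Integrating \eqref{idK} and \eqref{idLt} from $-\infty$ gives $K>0$ and
$\Lambda>0$ there. As long as $K$, $\Delta$, $\Lambda$, $\widetilde M$ are all
positive, they are all nondecreasing. Hence they stay positive up to $y=0$. But
$u=FV$ at $y=0$ would give $\widetilde M(0)\le0$.
\end{proof}

\begin{remark}\label{outrmk}
The compressive argument uses only $a'\ge0$, $b\ge-2$, and a boundary condition
$u=cV$ with $c\le0$. It therefore excludes nonzero eigenvalues in
$\re\lambda\ge0$ for every viscosity with $\rho\mu(\rho)$ nondecreasing. It also
covers the outflow condition as written in \cite{CHNZ}, which has $c=\tau'(0)$
in place of the value $c=\tau'(0)/\tau(0)$ derived above.
\end{remark}

\subsection{Expansive inflow case}\label{expsec}
For $\gamma$-law gases this case is due to Matsumura and Nishihara \cite{MN2}.
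Their estimate extends as follows.

\begin{proof}[Proof of Theorem \ref{general}: expansive or constant inflow]
By \eqref{P2}, $\tau^2a$ is nonincreasing in $\tau$. For $\tau\le\tau_+$ this
gives $F=\int_\tau^{\tau_+}(a-1)\,d\tau<a\tau$. Hence $b>0$ and
\[
b_\tau=a_\tau+\frac{a-1}\tau+\frac F{\tau^2}
\le-\frac{2a}\tau+\frac{a-1}\tau+\frac a\tau<0 ,
\]
so $b'\le0$. For an eigenfunction, $E$ vanishes at $0$ and at $+\infty$.
Integrating \eqref{idE} gives $u'\equiv0$. By \eqref{sys} and \eqref{BC}, the
functions $u$, $U$, $V$ then all vanish.
\end{proof}

\subsection{Compressive inflow case: the imaginary axis}\label{compsec}
We regard the following as functions of $\tau\in[\tau_+,\tau(0)]$, extended
continuously to $\tau_+$:
\begin{equation}\label{notation}
\begin{gathered}
s:=\tau-\tau_+,\qquad \bar a:=\frac1s\int_{\tau_+}^\tau a\,d\tau,\qquad
r:=\bar a-1,\qquad m:=\frac{\bar a}{a_+},\\
f:=-F=rs,\qquad \varphi:=f/\tau=b-a,\qquad Y:=\tfrac12(1+m).
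\end{gathered}
\end{equation}
Here $\bar a$ is a mean value, not a complex conjugate. We have $r>0$,
$0<m\le1$, $f_\tau=a-1$, and $\kappa\,d/dy=-f\,d/d\tau$. Define the weights
\begin{equation}\label{weights}
\begin{gathered}
\beta:=\frac12\Big(1+\frac a{a_+}\Big),\qquad \sigma:=\frac1r,\qquad
\vartheta:=\sigma Y,\\
k:=\frac1{2\tau_+(a_+-1)}+\int_{\tau_+}^\tau\frac{1-m}{2\tau sr^2}\,d\tau .
\end{gathered}
\end{equation}
They are bounded, since $1-m=O(s)$. From $f\sigma=s$ and
$f\vartheta=\int_{\tau_+}^\tau\beta\,d\tau$, and from the definition of $k$, we
obtain
\begin{equation}\label{weightode}
\kappa\sigma'=(a-1)\sigma-1,\qquad
\kappa\vartheta'=(a-1)\vartheta-\beta,\qquad k'=\vartheta-\sigma .
\end{equation}
The next inequality is the only place in the compressive case where \eqref{P2}
is used. It is proved in Appendix \ref{weightproof}.

\begin{lemma}\label{key}
Under \eqref{P1} and \eqref{P2}, the function $n:=2\tau rk$ satisfies $0<n\le1$
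and
\begin{equation}\label{disc}
n\Big(r+Y+a(1-n)-\tfrac12n\varphi\Big)\ge Y^2 .
\end{equation}
\end{lemma}

\begin{proposition}\label{imag}
Under \eqref{P1} and \eqref{P2}, a compressive inflow layer has no nonzero
eigenvalue on the imaginary axis.
\end{proposition}

\begin{proof}
Let $(V,U,v)$ be an eigenfunction with $\xi=0$, and set
\[
H:=K+\beta X+\sigma\Delta+\vartheta P+k\Lambda .
\]
At $y=0$ we have $V=v=u=0$ and $W=U$, so each of the five terms vanishes. Thus
$H(0)=H(+\infty)=0$. By Lemma \ref{idlem},
\begin{align*}
H'={}&\beta'X+\big(1+\kappa\sigma'+(1-a)\sigma\big)\frac\Delta\kappa
+\big(\beta+\kappa\vartheta'+(1-a)\vartheta\big)\frac P\kappa\\
&+(k'+\sigma-\vartheta)\Lambda+k|u|^2+\kappa\vartheta\re(u\bar v)\\
&+\tfrac12\big(\kappa+\kappa a\sigma+\kappa\vartheta-(a+b)k\big)|v|^2 .
\end{align*}
The coefficients of $\Delta$, $P$, and $\Lambda$ vanish by \eqref{weightode}.
Since $k=\frac12\kappa\sigma n$ and $a+b=2a+\varphi$, there remains
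\[
H'=\beta'X+\frac{\kappa\sigma}2\Big[n|u|^2+2Y\re(u\bar v)
+\big(r+Y+a(1-n)-\tfrac12n\varphi\big)|v|^2\Big].
\]
The bracket is nonnegative by Lemma \ref{key}, and $\beta'=a'/(2a_+)>0$.
Integration over $(0,\infty)$ gives $V\equiv0$, and then $u=v=U=0$ by
\eqref{sys}.
\end{proof}

\subsection{Compressive inflow case: continuation}\label{contsec}
For each $y_0\ge0$, the restriction of the layer to $[y_0,\infty)$ is again a
compressive inflow layer. Evaluating one fixed basis of decaying solutions at
$y_0$ gives its Evans function $D(\lambda;y_0)$, which is analytic in $\lambda$
and jointly continuous in $(\lambda,y_0)$.

\begin{lemma}\label{hf}
The zeros of $D(\cdot\,;y_0)$ in $\re\lambda\ge0$ are bounded uniformly in $y_0$.
For $y_0$ sufficiently large there are none.
\end{lemma}

\begin{proof}
By Lemma \ref{zerolem} we may take $\lambda\ne0$. Consider an eigenfunction, and
let $\|\cdot\|$ be the norm of $L^2(y_0,\infty)$. The coefficients $a$, $b$,
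$\kappa$ lie between positive constants independent of $y_0$.

Equation \eqref{Weq} reads $W'+\lambda W=(a/\kappa)(U-W)$, so
$(|W|^2)'\le(a/\kappa)(|U|^2-|W|^2)$. Since
$|W(y_0)|^2=|U(y_0)|^2\le2\|U\|\|u\|$, we get $\|W\|\le C(\|U\|+\|u\|)$. The same
bound then holds for $\|v\|$. Multiplying the last equation of \eqref{sys} by
$\bar U/\kappa$ and using $u(y_0)=0$ gives
\[
\lambda\int_{y_0}^\infty\frac{|U|^2}\kappa\,dy+\|u\|^2
=\int_{y_0}^\infty\frac{(bv-u)\bar U}\kappa\,dy .
\]
As $\re\lambda\ge0$, it follows that
$|\lambda|\|U\|^2+\|u\|^2\le C\|U\|(\|U\|+\|u\|)$. Here $U\not\equiv0$, since
otherwise the eigenfunction would vanish. Hence $|\lambda|\le C'$.

Next, $v'+\lambda v=u'$ and $v(y_0)=0$ give $|v(y)|^2\le(y-y_0)\|u'\|^2$.
Integrating \eqref{idE}, we obtain
\[
\|u'\|^2\le C\|u'\|^2\int_{y_0}^\infty|b'|\,(y-y_0)\,dy .
\]
Since $b'$ decays exponentially, this forces $u'\equiv0$ for large $y_0$. The
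eigenfunction then vanishes, as in Section \ref{expsec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}: compressive inflow]
By Lemma \ref{zerolem} and Proposition \ref{imag}, $D(\cdot\,;y_0)$ has no zero
on the imaginary axis, for any $y_0\ge0$. By Lemma \ref{hf} and the argument
principle, its number of zeros in $\re\lambda>0$ is therefore independent of
$y_0$. This number is zero for large $y_0$, and hence for $y_0=0$.
\end{proof}

This completes the proofs of Theorems \ref{general} and \ref{main}.

\section{Instability for variable viscosity}\label{instab}

\begin{proof}[Proof of Theorem \ref{unstable}]
Fix $\tau_+<\tau_-$, and choose the mass flux and the constant $C$ so that both
are zeros of $F$. Then $a_-<1<a_+$. We use the coordinate $\tilde x$ given by
$d\tilde x=dx/\mu=dy/\kappa$, and denote $d/d\tilde x$ by a dot. The profile
equation becomes $\dot\tau=F(\tau)$, $\tau(0)=\tau_0\in(\tau_+,\tau_-)$, which
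does not involve $\mu$. Since $\tau$ is strictly decreasing, we may prescribe
$\kappa$ as a function of $\tilde x$ and recover $\mu=\kappa\tau$ from it. With
$q:=\kappa v=U-W$, the eigenvalue system is
\begin{equation}\label{tsys}
\dot V=q,\qquad \dot U=q+\lambda\kappa V,\qquad \dot W=aq-\lambda\kappa W .
\end{equation}
The inflow conditions select the solution with $(V,U,W)(0)=(0,1,1)$.

For $0<\eps<\delta$, take a smooth $\chi_\eps\ge0$ of integral one with compact
support in $(0,\eps)$, and set
\[
\kappa(\tilde x)=\frac\eps{\tau(\tilde x)}+\frac\pi2\chi_\eps(\tilde x)
+\frac{3\pi}2\chi_\eps(\tilde x-\delta).
\]
The resulting $\mu$ is smooth and positive, and equals $\eps$ outside two
intervals. We will choose $\delta$, then $\tau_0$, then $\eps$.

\smallskip
\emph{Step 1: the limit $\eps\to0$.} On $[0,2\delta]$, the solution operator of
\eqref{tsys} converges, locally uniformly in $\lambda$, to the flow with
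$\kappa=0$ interrupted by the jumps
\begin{equation}\label{jump}
(V,U,W)\mapsto(V,\;U+\lambda\ell V,\;e^{-\lambda\ell}W).
\end{equation}
Here $\ell=\pi/2$ at $\tilde x=0$, and $\ell=3\pi/2$ at $\tilde x=\delta$.

On $[2\delta,\infty)$, \eqref{tsys} is the system for $\mu=1$ with spectral
parameter $\tilde\lambda=\eps\lambda$. For small $\tilde\lambda$ with positive
real part, the two stable roots of \eqref{char} are
\[
\nu=\tau_+(1-a_+)+O(\tilde\lambda),\qquad
\nu=-\frac{\tilde\lambda}{1+\sqrt{a_+}}+O(\tilde\lambda^2).
\]
Their eigenvectors $(V,U,q)=(1,\,1+\tilde\lambda/\nu,\,\nu/\tau_+)$ are analytic
at $\tilde\lambda=0$. By the conjugation lemma, the plane of decaying solutions
is analytic there too. In the notation \eqref{notation}, its limit is spanned by
the solutions $(V,U,q)=(s,s,-f)$ and $(1,-\sqrt{a_+},0)$.

It follows that an analytic function of $\lambda$, whose zeros in $\re\lambda>0$
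are eigenvalues, converges locally uniformly as $\eps\to0$ to
\begin{equation}\label{limevans}
\Big[q+\frac{r\,(U+\sqrt{a_+}\,V)}{1+\sqrt{a_+}}\Big]_{\tilde x=2\delta},
\end{equation}
evaluated on the limiting solution with jumps.

\smallskip
\emph{Step 2: the limit $\tau_0\to\tau_-$.} In this limit $a\to a_-$ and $r\to0$
uniformly on $[0,2\delta]$. For $a\equiv a_-$ and $\kappa=0$, the flow over an
interval of length $\delta$ adds $\theta q\,(1,1,a_-)$ to $(V,U,W)$, where
\[
\theta:=\frac{e^{(1-a_-)\delta}-1}{1-a_-}.
\]
Composing with the two jumps \eqref{jump}, we find that \eqref{limevans}
converges locally uniformly to $e^{(1-a_-)\delta}\Psi(\lambda)$, with
\[
\Psi(\lambda)=1-e^{-2\pi\lambda}+\theta\big(1-e^{-\pi\lambda/2}\big)
\Big(1+\frac{3\pi}2\lambda-a_-e^{-3\pi\lambda/2}\Big).
\]

\smallskip
\emph{Step 3: an unstable zero.} For $\theta=0$, $\Psi$ has a simple zero at
$\lambda=i$. For small $\theta$ this zero moves to
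\[
\lambda_*=i-\frac\theta{2\pi}(1+i)\Big(1+i\big(\tfrac{3\pi}2-a_-\big)\Big)
+O(\theta^2),
\]
so that
\[
\re\lambda_*=\frac\theta{2\pi}\Big(\frac{3\pi}2-1-a_-\Big)+O(\theta^2).
\]
Since $a_-<1$, we may fix $\delta>0$ so small that $\lambda_*$ lies in the open
first quadrant. Applying Hurwitz's theorem twice, first with $\tau_0$ close to
$\tau_-$ and then with $\eps$ small, we obtain an eigenvalue in that quadrant.
Its complex conjugate is also an eigenvalue.
\end{proof}

\appendix

\section{Proof of the weight estimate}\label{weightproof}

We use the notation \eqref{notation}, and put $g:=a/\bar a\in(0,1]$.

\begin{lemma}\label{means}
Under \eqref{P1} and \eqref{P2},
\begin{equation}\label{three}
\varphi\le r(1-m),\qquad g\le m,\qquad (2+m)(1-g)\le3(1-m).
\end{equation}
\end{lemma}

\begin{proof}
Hypothesis \eqref{P2} says that, as functions of $\tau$, $\tau^2a$ is
nonincreasing and both $\log a$ and $a^{-1/2}$ are convex.

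The first property gives $a\le a_+\tau_+^2/\tau^2$. Averaging, we get
$m\le\tau_+/\tau$. Thus $s/\tau\le1-m$, which is the first inequality.

Put $h:=\sqrt{a/a_+}$, so that $g=h^2/m$. Convexity of $a^{-1/2}$ gives
\[
m\ge\int_0^1\frac{d\theta}{(1-\theta+\theta/h)^2}=h .
\]
Hence $g\le m$.

Convexity of $\log a$ gives
\[
m\le\int_0^1h^{2\theta}\,d\theta\le m_1:=\frac{1+4h+h^2}6 ,
\]
because Simpson's rule overestimates the integral of a function with nonnegative
fourth derivative. The third inequality in \eqref{three} is equivalent to
\[
Q(m):=4m^2-(1+h^2)m-2h^2\le0 .
\]
For fixed $h$, the polynomial $Q$ is convex, with $Q(0)<0$ and
$Q(m_1)=-(1-h)^4/18\le0$. Therefore $Q\le0$ on $[0,m_1]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Clearly $n>0$ and $n(\tau_+)=1$. Note also that
\begin{equation}\label{rtau}
r_\tau=\frac{a-\bar a}s=-\frac{\bar a(1-g)}s .
\end{equation}

\emph{Upper bound on $n$.} Differentiating $n=2\tau rk$ gives
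\[
fn_\tau=1-m-Gn,\qquad G:=\bar a-a-\varphi .
\]
By \eqref{three}, $G\ge\bar a(1-m)-r(1-m)=1-m$. Hence
$f(n-1)_\tau+G(n-1)\le0$. Since $G/f$ is bounded near $\tau_+$ and
$n(\tau_+)=1$, we conclude that $n\le1$.

\smallskip
\emph{Lower bound on $n$.} Let $z:=(1-m)/r\ge0$. From \eqref{weights},
\eqref{rtau}, and $m/r=(1+1/r)/a_+$, we have
\[
\Big(\frac nr\Big)_\tau\ge\frac{1-m}{sr^2},\qquad
\Big(\frac mr\Big)_\tau=\frac{m(1-g)}{sr^2},\qquad
z_\tau=\frac{(1+z)(1-g)}{sr}\ge0 .
\]
The third inequality in \eqref{three} may be written
$1-m-m(1-g)\ge\frac23(1-m)(1-g)$. Therefore
\[
\Big(\frac{n-m}r\Big)_\tau\ge\frac23\,\frac{z\,z_\tau}{1+z}
\ge\Big(\frac{z^2}{2z+3}\Big)_\tau ,
\]
where the last step uses $3(z+1)(z+3)\le(2z+3)^2$. Both $n-m$ and $z$ vanish at
$\tau_+$, so integration gives
\begin{equation}\label{lower}
n\ge n_*:=m+(1-m)\zeta,\qquad \zeta:=\frac z{2z+3}\in\big[0,\tfrac12\big).
\end{equation}

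\emph{Conclusion.} Since $n\le1$ and $\varphi\le r(1-m)$, the left side of
\eqref{disc} is at least
\[
\Gamma(n):=nY+rn\Big(1-\tfrac12(1-m)n\Big).
\]
For fixed $\tau$, the function $\Gamma$ is increasing on $[0,1]$, so it suffices
to show that $\Gamma(n_*)\ge Y^2$. Directly from \eqref{lower},
\[
Y-n_*=(1-m)\big(\tfrac12-\zeta\big)=\tfrac32r\zeta\ge0,\qquad
n_*-2\zeta Y=m(1-2\zeta)\ge0 .
\]
In particular $(1-m)n_*\le(1-m)Y=\frac12(1-m^2)\le\frac12$. Hence
\[
\Gamma(n_*)\ge n_*Y+\tfrac34rn_*\ge Y\big(n_*+\tfrac32r\zeta\big)=Y^2 .\qedhere
\]
\end{proof}

\end{document}
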